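\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ALG}{\text{\textsc{alg}}}
\newcommand{\OPT}{\text{\textsc{opt}}}
\newcommand{\Delay}{\text{\textsc{delay}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Decaying Prices for Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that online min-cost perfect matching with delays (MPMD) has a deterministic $O(\log n)$-competitive algorithm that knows neither the metric space nor the number $n$ of requests. The theorem is due to Ahmadian, Chawla, Kumar, Purohit, and Zhang and, independently, to Kuo. Our proof uses a new algorithm. It prices each pair of requests at its length divided by its age, and augments a matching along any path whose new edges have total price at most $1/2$. Counting disjoint augmenting paths bounds the number of waiting requests in terms of the current price of the optimal matching, and one integral gives the ratio $16\ln(2n)$. The same proof covers the bipartite problem.
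\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns \emph{min-cost perfect matching with delays} (MPMD), a problem posed by \citet{ekw}. Requests appear one after another at points of a metric space, and an online algorithm has to pair them all up. A pair cannot be undone. It costs the distance between its two requests plus their two waiting times.

The problem models a service, such as a game server, that can keep a customer waiting in the hope that a better partner will turn up. The difficulty is that a match that looks cheap now can leave other customers, present or future, with only distant partners.

\paragraph{Main contributions}
We consider algorithms that see only the requests that have arrived and the distances among them. Ratios polynomial in the number $n$ of requests were obtained in this model by \citet{bks}, \citet{bkls}, and \citet{ajf}, and \citet{dw} reached $O(\log^5 n)$. Two independent papers then proved a bound of $O(\log n)$. \citet{ackpz} obtain the ratio $\frac{40}{\ln 2}(1+3\ln n)$ by growing a dual solution slowly. \citet{kuo26} obtains $28+24\ln(n/2)$ using augmenting paths, in the simplest earlier proof that we know. We give a simpler proof of the same theorem.

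\begin{theorem}[Main result]
\label{thm:main}
MPMD has a deterministic online algorithm that is $16\ln(2n)$-competitive on every metric space. The algorithm is told neither the space nor $n$.
\end{theorem}

The proof consists of two short estimates and an integral, and it invokes no earlier result.

\paragraph{Extensions}
The proof also applies when requests have two types and every pair must contain one of each. This recovers the logarithmic bipartite bound of \citet{kuo26}. In both problems, the algorithm can be run in polynomial time at the cost of a factor of two in the ratio. We do not address the extensions of \citet{ackpz} to concave delays and $k$-way matching.

\subsection{Key technical ideas}

Like \citet{kuo26}, we keep an auxiliary matching on the requests served so far. We change it along augmenting paths, and each time we match the two ends of the path. What has to be decided is when a path may be used.

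\paragraph{A thought experiment}
Let $d(e)$ be the offline cost of a pair $e$. Imagine serving each pair of the optimal matching gradually, so that $s$ time units after its first request arrives, a fraction $\min\{1,d(e)/s\}$ of the pair is still waiting. Ignore the pair once this fraction is of order $1/n$. Its total waiting time is then $O(d(e)\log n)$, which is the bound we want. An online algorithm does not know which pairs are optimal. It can, however, compute this fraction for every pair it has seen.

\paragraph{Our approach}
We use the fraction as the \emph{price} of the pair, and we allow an augmenting path once its new edges have total price at most $1/2$. Every waiting request is an end of an alternating path whose new edges are optimal. These paths are disjoint, and each has price above $1/2$, or it would have been used. So up to a constant factor, no more requests wait than in the thought experiment. This is a weighted form of the observation of \citet{hk} that a matching with no short augmenting path is nearly maximum. The connection cost is small because a cheap path adds only edges that are short compared with their age.

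\subsection{Related work}

\paragraph{Primal-dual algorithms}
\citet{ackpz}, building on \citet{bkls}, grow moats around odd sets of requests. They match two requests in a common component once the age of the older one is twice their time-expanded distance, a threshold they adapt from \citet{ajf} and \citet{dw}. On one-edge paths our rule gives exactly this threshold. We also follow their plan of reducing the cost to the delay and then bounding the number of waiting requests at each time. We need no linear program, components, witness trees, or age scales.

\paragraph{Augmenting-path algorithms}
Matching the ends of an augmenting path of an auxiliary matching goes back to \citet{kp} and \citet{kmv}. \citet{rag} selects the path by its \emph{net cost}, which is a multiple of the length added minus the length removed. \citet{kuo24,kuo26} makes a request wait for a time proportional to this net cost.

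The analysis of \citet{kuo26} is the closest to ours. We share with it the amortization of removed edges against added ones, the symmetric difference with an optimal matching, and the integral of $1/s$ as the source of the logarithm. Kuo bounds the delay by a charging scheme with two rules, which are accounted for separately. A path that ends at a future request charges its last edge. Any other path spreads its charge over its optimal edges, at rates that depend on the path. A further lemma confines such a path to a time window proportional to its optimal length, and from this Kuo bounds the total charge that an edge can receive.

Our new step is to fix the rate of every edge beforehand and use it, in place of net cost, as the algorithm's rule. The delay bound can then be read off from the stopping condition. No rates have to be constructed or bounded, no window lemma is needed for unused paths, and future requests need no separate account. What remains of the window argument is one use of the triangle inequality, in~\eqref{eq:one-path}.

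\paragraph{Known metrics and lower bounds}
On an $N$-point metric given in advance, \citet{ack} achieve the randomized ratio $O(\log N)$. The construction of \citet{ashlagi} shows that every algorithm, randomized or not, has ratio $\Omega(\log n/\log\log n)$.

\subsection{Organization}
Section~\ref{sec:background} fixes notation, Section~\ref{sec:algorithm} states the algorithm, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. The two extensions are in Appendices~\ref{app:bipartite} and~\ref{app:time}; the main proof does not use them.

\section{Background}
\label{sec:background}

An instance is a set $V$ of $n\ge2$ requests, with $n$ even. Request $u$ is revealed at time $a_u\ge0$ at a point $x_u$ of a metric space $(X,d_0)$. Matching $u$ and $v$ at a time $t\ge\max\{a_u,a_v\}$ has \emph{connection cost} $d_0(x_u,x_v)$ and \emph{delay cost} $(t-a_u)+(t-a_v)$. Each request must be matched exactly once. We write $\ALG$ for the total cost of our algorithm and $\OPT$ for the least cost achievable with the whole instance known.

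\paragraph{Time-expanded pseudometric}
An \emph{edge} is a pair of distinct requests. As in \citet{bks} and \citet{ajf}, its \emph{length} is
\[
  d(u,v):=d_0(x_u,x_v)+|a_u-a_v|.
\]
Both summands obey the triangle inequality, so $d$ does too. We identify a path with its set of edges. For a function $f$ on edges and an edge set $F$, we write $f(F):=\sum_{e\in F}f(e)$.

Matching $u$ with $v$ costs at least $d(u,v)$, with equality if it is done at time $\max\{a_u,a_v\}$. Hence
\[
  \OPT=d(M^*),
\]
where $M^*$ is a perfect matching of $V$ of minimum length, fixed from now on.

\section{Algorithm for MPMD}
\label{sec:algorithm}

\paragraph{Decaying prices}
For an edge $e=\{u,v\}$, let $a_e:=\min\{a_u,a_v\}$. The \emph{price} of $e$ at time $t\ge a_e$ is
\begin{equation}
\label{eq:price}
  p_t(e):=\frac{d(e)}{\max\{d(e),\,t-a_e\}}.
\end{equation}
Thus the price stays at $1$ for $d(e)$ time units, and afterwards it equals length divided by age. We set $p_t(e):=0$ if $d(e)=0$ or $t<a_e$.

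\paragraph{Matching along cheap paths}
A request is \emph{pending} if it has arrived and has not been matched. The algorithm keeps an auxiliary perfect matching $M$ of the requests it has already matched. The edges of $M$ may differ from the pairs it has output.

An \emph{augmenting path} is a simple path between two distinct pending requests whose edges lie alternately outside and inside $M$. A single edge between two pending requests is an example. An augmenting path $P$ is \emph{cheap} at time $t$ if
\[
  p_t(P\setminus M)\le\tfrac12 .
\]
Algorithm~\ref{alg:main} uses cheap paths as soon as they exist. Every request on an augmenting path has already arrived, so the algorithm is online. It makes no use of $X$ or $n$.

\begin{algorithm}[ht]
\caption{Matching Along Cheap Paths}
\label{alg:main}
\begin{algorithmic}
\State Start with $M=\emptyset$. At every time $t$:
\While{there is a cheap augmenting path $P$}
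  \State Match the two ends of $P$ to each other, and set $M\gets M\sd P$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\paragraph{Time and event convention}
Arrivals at time $t$ are recorded before the loop runs, and any fixed rule chooses among cheap paths. The state \emph{at time $t$} is the state after the loop, when no augmenting path is cheap. Until the next arrival or match, there is a fixed finite set of augmenting paths, and their prices vary continuously. The next time at which the algorithm acts is therefore well defined.

\section{Competitive ratio analysis}
\label{sec:analysis}

\subsection{Structural properties}

\begin{proposition}
\label{prop:valid}
The set $M$ is always a perfect matching of the matched requests, and every request is eventually matched.
\end{proposition}

\begin{proof}
If $P$ is an augmenting path, then $M\sd P$ is a matching that covers the requests covered by $M$ and the two ends of $P$, and no others. At a sufficiently late time, all requests have arrived and every edge has price at most $1/2$. Then no two requests can be pending. Since $n$ is even, none is.
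\end{proof}

Let $U(t)$ be the set of requests pending at time $t$. The total delay cost of the algorithm is $\Delay=\int_0^\infty|U(t)|\,dt$.

\begin{lemma}
\label{lem:delay}
$\ALG\le2\cdot\Delay$.
\end{lemma}

\begin{proof}
Suppose that the algorithm uses a path $P$ with ends $u,v$ at time $t$. Let $P^+$ be the set of edges that it adds to $M$, and let $z$ be the earliest request on $P$. Each $e\in P^+$ has price below $1$, so $d(e)=p_t(e)(t-a_e)\le p_t(e)(t-a_z)$. Summing gives $d(P^+)\le(t-a_z)/2$. The parts of $P$ from $z$ to $u$ and from $z$ to $v$ have lengths at least $a_u-a_z$ and $a_v-a_z$. Therefore
\begin{equation}
\label{eq:one-path}
  4\,d(P^+)\le2(t-a_z)\le(t-a_u)+(t-a_v)+d(P).
\end{equation}

Let $L$ and $L^+$ be the sums of $d(P)$ and $d(P^+)$ over all paths used. Since $M$ starts empty, the total length removed from it is at most the total length added, so $L\le2L^+$. Summing~\eqref{eq:one-path} now gives
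\[
  2L\le4L^+\le\Delay+L,
\]
so $L\le\Delay$. The total connection cost is at most $L$ by the triangle inequality.
\end{proof}

\subsection{From a local bound to a global competitive ratio}

The next theorem bounds the number of pending requests by a quantity that does not depend on the algorithm's choices. Write $(y)_+:=\max\{y,0\}$.

\begin{theorem}
\label{thm:local}
At every time $t$,
\[
  |U(t)|\le8\sum_{e\in M^*}\Bigl(p_t(e)-\frac1{2n}\Bigr)_+ .
\]
\end{theorem}

Its proof is in Section~\ref{sec:local}. The main result follows by integration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edge $e$ of length $\ell>0$ has price above $1/(2n)$ exactly when $0\le t-a_e<2n\ell$. By~\eqref{eq:price},
\[
  \int_0^\infty\Bigl(p_t(e)-\frac1{2n}\Bigr)_+dt
  =\ell+\int_\ell^{2n\ell}\frac{\ell}{s}\,ds-\frac{2n\ell}{2n}
  =\ell\ln(2n).
\]
An edge of length zero contributes nothing. Integrating Theorem~\ref{thm:local} thus gives $\Delay\le8\ln(2n)\,d(M^*)$, and Lemma~\ref{lem:delay} gives $\ALG\le16\ln(2n)\cdot\OPT$.
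\end{proof}

\subsection{The local bound}
\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Consider the graph $M\sd M^*$ on all of $V$, with $M$ taken at time $t$. Requests covered by $M$ have degree $0$ or $2$, and all others have degree $1$. So each pending request is an end of a component that is an alternating path. There are at least $|U(t)|/2$ such paths, and they are disjoint.

Each such path $P$ has $p_t(P\cap M^*)>1/2$. Indeed, if both of its ends are pending, this says that $P$ is not cheap. Otherwise one end has not arrived, while its neighbor on $P$, being pending or covered by $M$, has. The edge $e\in M^*$ between them then satisfies $0\le t-a_e<d(e)$, so it alone has price $1$.

Since $P$ contains at most $n/2$ edges of $M^*$,
\[
  \sum_{e\in P\cap M^*}\Bigl(p_t(e)-\frac1{2n}\Bigr)_+>\frac12-\frac n2\cdot\frac1{2n}=\frac14 .
\]
Summing over the paths proves the theorem.
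\end{proof}

\appendix

\section{Bipartite matching}
\label{app:bipartite}

Suppose that there are $n/2$ requests of each of two types, and that only opposite types may be matched. Allow only edges between opposite types, both in Algorithm~\ref{alg:main} and in $M^*$. An augmenting path has an odd number of edges, so its ends have opposite types and every output pair is legal. After the last arrival, equally many requests of each type are pending. If any request is pending, some edge therefore joins two pending requests, and Proposition~\ref{prop:valid} follows as before. The other proofs are unchanged, and the ratio is again $16\ln(2n)$.

\section{A polynomial-time implementation}
\label{app:time}

Let $n_t$ be the number of arrivals up to time $t$. Run the algorithm with every price rounded up to a multiple of $1/(4n_t)$.

\paragraph{Competitive ratio}
An augmenting path has at most $n_t/2$ edges outside $M$, so rounding raises their total price by at most $1/8$. Thus every path used has true price at most $1/2$, and every augmenting path that remains after the loop has true price above $3/8$. Proposition~\ref{prop:valid} and Lemma~\ref{lem:delay} still hold. In the proof of Theorem~\ref{thm:local}, the bound $1/4$ becomes $3/8-1/4=1/8$. The ratio is therefore at most $32\ln(2n)$.

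\paragraph{Running time}
Between consecutive arrivals, the rounded price of an edge $e$ changes only at the times $a_e+4n_t\,d(e)/j$ for integers $1\le j<4n_t$. So the loop has to be run at only $O(n^4)$ times in all.

As in \citet{kuo26}, we find paths by computing minimum-weight perfect matchings, which takes polynomial time in any graph \citep{edmonds}. Fix two pending requests $u,v$, and consider the graph on $u$, $v$, and the matched requests. Give the edges of $M$ weight zero and every other edge its rounded price. A cheap path $P$ from $u$ to $v$ yields the perfect matching $M\sd P$, of weight at most $1/2$. Conversely, if a perfect matching $N$ has weight at most $1/2$, then the path from $u$ to $v$ in $M\sd N$ is cheap, since weights are nonnegative. One matching computation per pending pair therefore finds a cheap path whenever one exists.

\end{document}
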